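# Representations of real rank one groups in Fourier term modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the abelian and non-abelian Fourier term modules, without growth condition, for all simple Lie groups of real rank one and all infinitesimal characters. Each of them is the direct sum of its decaying part and a complement. We obtain both summands from a single large $K$-type, by coinduction and by induction. For $\mathrm{SU}(n,1)$ we list all submodules, and we locate the submodule with regular behavior at zero.

## 1. Introduction

Let $G=NAK$ be a connected simple Lie group of real rank one with finite center. The expansion of an automorphic form at a cusp has terms indexed by irreducible unitary representations $\eta$ of $N$. These are characters or Stone–von Neumann representations. The terms that belong to a given $\eta$, and to a given character $\psi$ of the center $ZU(\mathfrak g)$ of the enveloping algebra, form a $(\mathfrak g,K)$-module. For Poincaré series one needs the whole module, including its exponentially growing elements.

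Bruggeman and Miatello [BM] determined these *Fourier term modules* for $\mathrm{SU}(2,1)$, using explicit shift operators and computer algebra. Here we determine them for every $G$, every non-trivial $\eta$ and every $\psi$.

Much is known when $\eta$ is a character. Taniguchi described the decaying part for $\mathrm U(n,1)$ and $\mathrm{Spin}(n,1)$ at regular integral $\psi$ [T1], [T2]. In [T3] he treats split groups, and deduces the injectivity of Whittaker modules from exactness theorems of Kostant, Lynch and Casselman. For infinite-dimensional $\eta$ and unitary groups, the irreducible submodules of the decaying part are Fourier–Jacobi models; see Ishikawa [Is], Liu and Sun [LS], Xue [Xu] and Chen [Ch]. We know of no description of the whole non-abelian module beyond $\mathrm{SU}(2,1)$. This case is our main concern, but the proofs cover characters as well.

Two older ideas guided us: the contraction of $K$ to $NM$ of Dooley and Ricci [DR], and Vogan's pencils of $K$-types [Vo]. We use no results from these papers.

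### 1.1. Overview of the main results

Let $M$ be the centralizer of $A$ in $K$, and let $M_\eta$ be the stabilizer of $\eta$ in $M$. We extend $\eta$ to $NM_\eta$ as in §3. For a finite-dimensional unitary representation $\sigma$ of $M_\eta$ we put $\mathcal H=\eta\otimes\sigma$, and define two modules.

- $\mathcal F$ consists of the smooth right $K$-finite functions $f:G\to\mathcal H$ with $f(xg)=x\,f(g)$ for $x\in NM_\eta$.
- $\mathcal W\subset\mathcal F$ consists of the $f$ such that, for all $u\in U(\mathfrak g)$, the function $(uf)(a_t)$ grows at most polynomially as $t\to\infty$. The parametrization $t\mapsto a_t$ of $A$ is fixed in §2.

Pairing with a theta distribution turns $\mathcal F$ into a module of scalar-valued Fourier terms. For $\mathrm{SU}(2,1)$, the choice of $\sigma$ corresponds to the metaplectic parameter of [BM]. A superscript $\mathcal J$ denotes the vectors killed by an ideal or an element $\mathcal J$ of $ZU(\mathfrak g)$. We write a superscript $\psi$ if $\mathcal J=\ker\psi$. The elements of $\mathcal W^\psi$ decay exponentially.

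To $\eta$ we attach in §2 an element $h\in\mathfrak k$ fixed by $M_\eta$. For a $K$-type $\tau$, let $\tau^{\rm top}$ be the eigenspace of $h$ for its largest eigenvalue $h_\tau$. We fix a $K$-type $\tau_0$ and take
$$\sigma=\tau_0^{\rm top}|_{M_\eta}.$$
If $\dim\eta=\infty$, or if $N$ is abelian, this gives exactly the irreducible representations of $M_\eta$. In the remaining case each irreducible representation is a direct summand of such a $\sigma$, and $\mathcal F$ is additive in $\sigma$.

Moving the highest weight of $\tau_0$ in the direction of $h$ gives $K$-types $\tau_1,\tau_2,\dots$ with the same $\sigma$. For $Q\in ZU(\mathfrak g)$ we put
$$I(\tau)=\operatorname{Hom}_{U(\mathfrak k)}(U(\mathfrak g),\tau)_{K\text{-finite}},\qquad P(\tau)=U(\mathfrak g)\otimes_{U(\mathfrak k)}\tau,\qquad P_Q(\tau)=P(\tau)/QP(\tau).$$
By $\Omega$ we denote the Casimir element.

**Theorem A.** *Let $\mathcal J\subset ZU(\mathfrak g)$ be an ideal containing a power of $\ker\psi$, and take $q\ge1$ with $Q=(\Omega-\psi(\Omega))^q\in\mathcal J$. The following holds for all large $k$.*

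i) *$\mathcal W^{\mathcal J}\cong I(\tau_k)^{\mathcal J}$.*

ii) *$\mathcal F^{\mathcal J}=\mathcal W^{\mathcal J}\oplus\mathcal V^{\mathcal J}$ for a submodule $\mathcal V^{\mathcal J}\cong P_Q(\tau_k)^{\mathcal J}$.*

iii) *Among the $(\mathfrak g,K)$-modules killed by $\mathcal J$, the module $\mathcal W^{\mathcal J}$ is injective. It is the direct sum of the injective hulls of the irreducible modules $\pi$, each taken $\dim\operatorname{Hom}_K(\pi,\tau_k)$ times.*

The proof is completed in §5.

*The group $\mathrm{SU}(n,1)$, $n\geq2$.* We identify $\mathfrak g$ with $\mathfrak{gl}_{n+1}/\mathbb C1$ and $\mathfrak k$ with $\mathfrak{gl}_n$. The $K$-type with highest weight $\lambda$ gets the parameter $l=(l_1>\dots>l_n)$, where $l_i=\lambda_i+\frac{n+1}2-i$. The entries of the parameter of $\tau_0$ lie in one coset $\mathbb L$ of $\mathbb Z$.

As $k\to\infty$, the parameter of $\tau_k$ tends to a limit $s$ of one of three forms:

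- $(+\infty,s_2,\dots,s_n)$ or $(s_1,\dots,s_{n-1},-\infty)$ if $\dim\eta=\infty$. The form depends on the sign of the central character, and we call $\eta$ *positive* or *negative* accordingly.
- $(+\infty,s_2,\dots,s_{n-1},-\infty)$ if $\eta$ is a character.

In all cases we put $s'=(+\infty,s_2,\dots,s_{n-1},-\infty)$.

Let $(\Lambda_1,\dots,\Lambda_{n+1})$, with sum zero, be the Harish-Chandra parameter of $\psi$. The $\Lambda_j$ that lie in $\mathbb L+\frac12$ are called *walls*. We put
$$\Sigma=\{\,l\in\mathbb L^n:\ \text{for each } i<n \text{ some wall lies in } (l_{i+1},l_i)\cap(s_{i+1},s_i)\,\}.$$
A *step* replaces one entry $l_i$ by $l_i\pm1$, and it crosses the point $l_i\pm\frac12$. It is *towards $s$* if it moves $l_i$ in the direction of $s_i$. A *cell* is a class of elements of $\Sigma$ connected by steps that cross no wall.

**Theorem B.** *Let $G=\mathrm{SU}(n,1)$, and let $\psi$ be arbitrary.*

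i) *The $K$-types of $\mathcal W^\psi$, and those of $\mathcal V^\psi$, are the elements of $\Sigma$. All have multiplicity one.*

ii) *The submodules of $\mathcal W^\psi$ correspond to the unions of cells that are closed under steps towards $s$. The same holds for $\mathcal V^\psi$ and $s'$. In particular, if $\Sigma\ne\emptyset$, each of the two modules has a unique irreducible submodule.*

iii) *The submodules of $\mathcal F^\psi$ correspond bijectively to the families of subspaces $U_a\subset\mathbb C^2$, indexed by the cells, such that*
$$\operatorname{diag}(\epsilon,\epsilon')\,U_a\subset U_b$$
*for each step from a cell $a$ to another cell $b$. Here $\epsilon=1$ if the step is towards $s$, and $\epsilon=0$ otherwise. The number $\epsilon'$ is defined in the same way with $s'$.*

For $n=2$, the set $\Sigma$ is the union of the sectors of [BM]. Theorem B is proved in §6.

*Regular behavior at zero.* Let $\Sigma\neq\emptyset$. We call $\psi$ *integral* if all $\Lambda_j$ are walls. Then we take $\Lambda_1\ge\dots\ge\Lambda_{n+1}$ and put $\nu_0=0$.

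Otherwise exactly two entries $\Lambda',\Lambda''$ are not walls, because $(n+1)(\mathbb L+\frac12)\subset\mathbb Z$. We order them so that $\nu_0=\alpha(H)(\Lambda'-\Lambda'')$ has real part $\ge0$. With $\alpha$, $H$ and $\rho$ as in §2, we put
$$\mathcal M^\psi=\{f\in\mathcal F^\psi:\ t\mapsto t^{-\rho-\nu_0}f(a_tg)\text{ is entire for all }g\in K\}.$$

**Theorem C.** *Let $G=\mathrm{SU}(n,1)$ and $\Sigma\ne\emptyset$. Call the situation* exceptional *if $\psi$ is integral and either $\eta$ is positive with $s_n>\Lambda_n$, or $\eta$ is negative with $s_1<\Lambda_2$.*

i) *If the situation is not exceptional, then $\mathcal F^\psi=\mathcal W^\psi\oplus\mathcal M^\psi$. If $\psi$ is not integral, both summands are isomorphic to the same irreducible principal series module.*

ii) *In the exceptional situation, $\mathcal M^\psi$ is isomorphic to a principal series module, and $\mathcal M^\psi\cap\mathcal W^\psi$ is the irreducible submodule of $\mathcal W^\psi$.*

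Theorem C is proved in §7. For groups other than $\mathrm{SU}(n,1)$, Theorem A identifies the modules up to isomorphism, but we do not list their submodules. We do not discuss the trivial character of $N$.

## 2. The group and its maximal compact subgroup

Here we attach to $\eta$ a grading of $\mathfrak g$, and construct the $K$-types $\tau_k$.

Gothic letters denote complexified Lie algebras. Let $\theta$ be the Cartan involution, with $\mathfrak g=\mathfrak k\oplus\mathfrak p$. The positive restricted roots are $\alpha$ and possibly $2\alpha$. The representation $\eta$ is determined by a non-zero linear form on the root space of $\alpha$ (the *abelian case*) or of $2\alpha$ (the *non-abelian case*).

We take $H\in\mathfrak a$ on which this root has the value $2$, and write $\mathfrak g^j$ for the eigenspaces of $\operatorname{ad}H$. So $\mathfrak n=\mathfrak g^1\oplus\mathfrak g^2\oplus\mathfrak g^4$, with $\mathfrak g^1=0$ in the abelian case and $\mathfrak g^4=0$ in the non-abelian case. We put $a_t=\exp(H\log t)$ and $\rho=\frac12\operatorname{tr}(\operatorname{ad}H|_{\mathfrak n})$.

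Let $B$ be the multiple of the Killing form with $B(H,H)=2$. We use it to define $\Omega$ and $\langle X,Y\rangle=-B(X,\theta Y)$. After a left translation by an element of $A$ we may assume that
$$\eta(Y)=i\langle Y,Z\rangle\quad(Y\in\mathfrak g^2),\qquad \eta(\mathfrak g^4)=0,$$
for a real unit vector $Z\in\mathfrak g^2$. Then $M_\eta$ is the stabilizer of $Z$ in $M$, and $(Z,H,-\theta Z)$ is an $\mathfrak{sl}_2$-triple. Its Cayley transform is the triple $(E,h,F)$, where
$$h=-i(Z+\theta Z)\in\mathfrak k,\qquad E=\tfrac12(H+2iZ+h)\in\mathfrak p,\qquad F=\tfrac12(H-2iZ-h)\in\mathfrak p .$$
Subscripts on $\mathfrak g,\mathfrak k,\mathfrak p$ denote eigenspaces of $\operatorname{ad}h$, which is conjugate to $\operatorname{ad}H$. The centralizer $L$ of $h$ in $K$ is connected, and has Lie algebra $\mathfrak l=\mathfrak k_0$.

On $\mathfrak g^1$ the operator $JY=[Z,\theta Y]$ satisfies $J^2=-1$ and $\langle[X,Y],Z\rangle=\langle JX,Y\rangle$. We put $\mathfrak v^\pm=\ker(J\pm i)$ and $p=\dim\mathfrak v^+$.

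**Lemma 2.1.**

i) *$\mathfrak p_j=0$ for $|j|>2$.*

ii) *$\mathfrak k=\mathfrak m+\mathfrak k_{-1}+\mathfrak k_{\ge0}$.*

iii) *Let $\mathfrak g^4=0$. Then*
$$\mathfrak p_2=\mathbb CE,\quad \mathfrak p_{\pm1}=(1-\theta)\mathfrak v^\pm,\quad \mathfrak p_0=(1-\theta)(\mathfrak g^2\cap Z^\perp),\quad \mathfrak k_{\mp1}=(1+\theta)\mathfrak v^\pm .$$
*Moreover $L=M_\eta\exp(i\mathbb Rh)$, and $\mathfrak l$ is the orthogonal sum of $\mathbb Ch$ and $\mathfrak m_\eta$.*

*Proof.* i) A non-zero element of $\mathfrak p_4$ would generate a five-dimensional irreducible $\mathfrak{sl}_2$-module, with three dimensions in $\mathfrak p$ and two in $\mathfrak k$. Then $\operatorname{ad}H$ has a non-zero kernel on the first part, so the module contains $H$. But $H$ generates a three-dimensional module.

ii) The orthogonal complement of the right-hand side consists of the $X\in\mathfrak k_2+\mathfrak k_4$ orthogonal to $\mathfrak m$. By i), the two components of $X$ are killed by $E$. So they are zero or are highest weight vectors in modules of dimensions $3$ and $5$. In such a module, a highest weight vector for $h$ has a non-zero component of weight zero for $H$. Hence the orthogonal projection of $X\neq0$ onto $\mathfrak g^0\cap\mathfrak k=\mathfrak m$ is non-zero.

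iii) For $Y\in\mathfrak g^1$ we have $[h,Y\pm\theta Y]=\mp i(JY\pm\theta JY)$. For $Y\in\mathfrak g^2\cap Z^\perp$, the element $[h,Y-\theta Y]$ lies in $\mathfrak a$ and is orthogonal to $H$, so it vanishes. Since $\mathfrak p=\mathfrak a+(1-\theta)\mathfrak n$, this gives the eigenspaces.

The group $L$ acts on $\mathbb CE$ by a character with differential $B(h,\cdot)$. The kernel is the centralizer of the triple in $K$, which is $M_\eta$. ∎

We regard $S(\mathfrak p_2)$ as the algebra of polynomials on $\mathfrak p_{-2}$, by means of $B$.

**Lemma 2.2.** *There are $r\ge1$ and $\Delta\in S^r(\mathfrak p_2)$ with $\Delta(-2F)=1$, such that $M_\eta$ fixes $\Delta$ and $\mathfrak l$ acts on $\Delta$ by $rB(h,\cdot)$. The set $\{\Delta\ne0\}$ is the $L_{\mathbb C}$-orbit of $F$. The stabilizer of $F$ in $L_{\mathbb C}$ is the complexification of $M_\eta$.*

*Proof.* If $\mathfrak g^4=0$, we take $r=1$ and a multiple of $E$. Otherwise we take a multiple of the classical relative invariant
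$$x\mapsto\prod_{j>0}\det\big(\operatorname{ad}(x)^j:\mathfrak g_j\to\mathfrak g_{-j}\big)^j .$$
It is non-zero at $F$. An element $X\in\mathfrak l$ acts on it by $\operatorname{tr}(\operatorname{ad}h\operatorname{ad}X)$, which is a multiple of $B(h,X)$. Taking $X=h$ shows that the factor is $r$. Since $M_\eta$ fixes $F$, it fixes $\Delta$.

If $\Delta(x)\ne0$, then $\operatorname{ad}x$ maps $\mathfrak g_0$ onto $\mathfrak g_{-2}$, so $[\mathfrak l,x]=\mathfrak p_{-2}$. Thus $x$ lies in the unique open orbit.

The stabilizer of $F$ is the centralizer of the triple in $K_{\mathbb C}$. It is stable under complex conjugation, so it is the complexification of its intersection $M_\eta$ with $K$. ∎

*The $K$-types $\tau_k$.* For a $K$-type $\tau$, the space $\tau^{\rm top}$ is irreducible under $L$. Conversely, an irreducible $L$-module of vectors killed by $\mathfrak k_{>0}$ generates a $K$-type of which it is the top. By Lemma 2.1 i), $\mathfrak k_{>0}$ kills $S(\mathfrak p_2)$. We define $\tau_k\subset S^{rk}(\mathfrak p)\otimes\tau_0$ by
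$$\tau_k^{\rm top}=\Delta^k\otimes\tau_0^{\rm top}.$$
As an $M_\eta$-module, this space is $\sigma$.

Every irreducible representation of $L$ becomes a top after tensoring with a high power of $\mathbb C\Delta$. With Lemma 2.1 iii), this proves the assertions about $\sigma$ in §1.1.

## 3. Fourier term modules and the Casimir equation

We now describe $\mathcal F$ by functions of $t$, and determine the behavior of eigenfunctions of $\Omega$ at infinity.

*The Fock model.* We realize $\eta$ on the completion of $S(\mathfrak v^+)$. Here $\mathfrak v^+$ acts by multiplication and $\mathfrak v^-$ by differentiation. The natural action of $M_\eta$ on $S(\mathfrak v^+)$ extends $\eta$ to $NM_\eta$. Let $\mathbf m$ be the operator given by the degree. For a real orthonormal basis $X_i$ of $\mathfrak g^1$ we have $\sum\eta(X_i)^2=-2\mathbf m-p$. In the abelian case $S(\mathfrak v^+)=\mathbb C$ and $\mathbf m=0$.

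In the non-abelian case, $M_\eta$ acts on $\mathfrak g^1$ through $\mathrm U(n-1)$, $\mathrm{Sp}(n-1)\mathrm U(1)$ or $\mathrm{SU}(4)$. So it is transitive on the real unit sphere. Holomorphic polynomials are determined by their values on this sphere. Hence $\mathcal H$ has finite $M_\eta$-multiplicities.

For a finite-dimensional $K$-module $\tau$, the space $\mathcal E_\tau=\operatorname{Hom}_{M_\eta}(\tau,\mathcal H)$ therefore has finite dimension, and its elements take values in $S(\mathfrak v^+)\otimes\sigma$. For $\delta\in\widehat M$ we put $\mu(\delta)=\dim\operatorname{Hom}_{M_\eta}(\delta,\mathcal H)$.

**Lemma 3.1.** *$\dim\operatorname{Hom}_M(\tau_k,\delta)\le\mu(\delta)$ for all $k$.*

*Proof.* By Lemma 2.1 ii) and the Poincaré–Birkhoff–Witt theorem, the image of $S(\mathfrak k_{-1})\otimes\tau_k^{\rm top}$ generates $\tau_k$ under $\mathfrak m$. As an $M_\eta$-module, this tensor product is $S(\mathfrak v^+)\otimes\sigma$. ∎

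*Radial parts.* We identify $\Phi\in\operatorname{Hom}_K(\tau,\mathcal F)$ with the smooth $\mathcal E_\tau$-valued function given by $\Phi(t)v=\Phi(v)(a_t)$. Every such function occurs. The element $H$ acts as $\vartheta=t\,\partial_t$, and for $Y\in\mathfrak g^j$ with $j>0$
$$\big((Y-\theta Y)\Phi(v)\big)(a_t)=2t^j\eta(Y)\Phi(t)v-\Phi(t)(Y+\theta Y)v.\tag{3.1}$$

For a real orthonormal basis $X_i$ of $\mathfrak n$ consisting of root vectors,
$$\Omega=\tfrac12H^2-\rho H+\Omega_{\mathfrak m}+2\sum X_i^2-2\sum X_i(X_i+\theta X_i).$$
Since $Z+\theta Z=ih$, we obtain
$$2\Omega=\vartheta^2-2\rho\vartheta-4t^4+4t^2(D-p)+t\beta_1+\beta_0,\qquad Db=b\circ h-2\mathbf m\,b .\tag{3.2}$$
Here $\beta_0,\beta_1$ are constant operators on $\mathcal E_\tau$, and $D$ is diagonalizable with real eigenvalues. We put $\kappa=\rho-1-p$.

**Lemma 3.2.** *Let $c\in\mathbb C$ and $Q=(\Omega-c)^q$.*

i) *The spaces $\operatorname{Hom}_K(\tau,\mathcal F^Q)$ and $\operatorname{Hom}_K(\tau,\mathcal W^Q)$ have dimensions $2q\dim\mathcal E_\tau$ and $q\dim\mathcal E_\tau$. The elements of the second space decay exponentially, with all their derivatives.*

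ii) *For each non-zero $\Phi\in\operatorname{Hom}_K(\tau,\mathcal W^{\Omega-c})$ there are $j\in\mathbb R$ and $b\ne0$ with $Db=jb$, such that as $t\to\infty$*
$$\Phi(t)=e^{-t^2}t^{\kappa+j}(b+o(1)),\qquad \vartheta\Phi(t)=-2e^{-t^2}t^{\kappa+j+2}(b+o(1)).$$

*Proof.* We use Levinson's theorem [Ea, Theorem 1.3.1], in the following form. Consider a system $X'=(\operatorname{diag}(\lambda_i(y))+R(y))X$, with $R$ integrable at infinity and with real $\lambda_i$ whose differences do not change sign. It has a basis of solutions $(e_i+o(1))\exp\int\lambda_i$.

Let $q=1$. With $y=t^2$ and $\Phi=y^{(\rho-1)/2}\Psi$, the equation $\Omega\Phi=c\Phi$ becomes
$$\Psi''=\big(1-(D-p)y^{-1}+O(y^{-3/2})\big)\Psi.\tag{3.3}$$
Put $S=(1-(D-p)/y)^{1/2}$. In the variables $\Psi\pm S^{-1}\Psi'$ we get a system as above, with diagonal part $\operatorname{diag}(S,-S)$.

So each vector $b$ in an eigenbasis of $D$, with eigenvalue $j$, gives two solutions
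$$\Psi=e^{\mp y}y^{\pm(j-p)/2}(b+o(1)),\qquad \Psi'=\mp e^{\mp y}y^{\pm(j-p)/2}(b+o(1)).$$
A linear combination grows exponentially unless it involves only the upper signs. In that case the differential equation shows that all its derivatives decay, so it belongs to $\mathcal W$ by (3.1). This gives ii), and i) for $q=1$.

For general $q$, the vector $((\Omega-c)^i\Phi)_{0\le i<q}$ satisfies an equation of the same form in $\mathcal E_\tau^{\,q}$. ∎

## 4. Leading coefficients

In this section $c$ is fixed. We show that every non-zero submodule of $\mathcal W^{\Omega-c}$ is detected by leading coefficients in the $K$-types $\tau_k$.

We call the number $j$ in Lemma 3.2 ii) the *order* of $\Phi$. For $j\ge\operatorname{ord}\Phi$ we put
$$\operatorname{lc}_j\Phi=\lim_{t\to\infty}e^{t^2}t^{-\kappa-j}\Phi(t).$$
It is non-zero precisely if $j=\operatorname{ord}\Phi$. If $\tau$ is irreducible and $\Phi\neq0$, the *defect* $h_\tau-\operatorname{ord}\Phi$ lies in $\mathbb Z_{\ge0}$, because the order is an eigenvalue of $D$.

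Let $\Phi^{(i)}$ be the map $X_1\otimes\dots\otimes X_i\otimes v\mapsto X_1\cdots X_i\Phi(v)$ on $\mathfrak p^{\otimes i}\otimes\tau$. We regard $S^i(\mathfrak p)$ as a space of symmetric tensors. Put $\xi=B(\cdot,-2F)$, a linear form on $\mathfrak p$ that vanishes on $\mathfrak p_j$ for $j\ne2$. We have $\xi(H)=-2$, and $\xi(Y-\theta Y)=2i\langle Y,Z\rangle$ for $Y\in\mathfrak n$. So (3.1) and Lemma 3.2 ii) give, by induction on $i$,
$$\operatorname{ord}\Phi^{(i)}\le j+2i,\qquad \operatorname{lc}_{j+2i}\Phi^{(i)}=\xi^{\otimes i}\otimes\operatorname{lc}_j\Phi\qquad(j\ge\operatorname{ord}\Phi).\tag{4.1}$$

**Proposition 4.1.** *For each non-zero submodule $V\subset\mathcal W^{\Omega-c}$ there are a $K$-type $\tau$ and an element of $\operatorname{Hom}_K(\tau,V)$ with defect zero.*

*Proof.* Choose $\tau$ and $\Phi$ such that the defect $\varepsilon$ is minimal. Put $j=h_\tau-\varepsilon$ and $b=\operatorname{lc}_j\Phi$. On a tensor product of two $K$-modules we use the $K$-invariant operator $T=\sum X_i\otimes X^i$, formed with dual bases of $\mathfrak k$ that are adapted to the grading.

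*Step 1. The map $b$ vanishes on the eigenspaces of $h$ other than $\tau^{\rm top}$, and its values have degree $\varepsilon/2$.*

Let $\tau_\Delta\subset S^r(\mathfrak p)$ be the $K$-type generated by $\Delta$. In $\tau_\Delta\otimes\tau$, the space $\Delta\otimes\tau^{\rm top}$ generates a $K$-type $\tau^+$. All other irreducible components $\tau'$ have $h_{\tau'}<h_\tau+2r$. By Lemma 2.2, for $v\in\tau$
$$T(\Delta\otimes v)=r\,\Delta\otimes hv+(\text{terms whose first factor has weight}<2r).$$
The last terms vanish for $v\in\tau^{\rm top}$. Hence $T=rh_\tau$ on $\tau^+$.

The map $\Psi=\Phi^{(r)}\circ(T-rh_\tau)$ on $\tau_\Delta\otimes\tau$ vanishes on $\tau^+$. By the minimality of $\varepsilon$, it has order less than $j+2r$ on the other components. So $\operatorname{lc}_{j+2r}\Psi=0$.

We evaluate this on $\Delta\otimes v$ with (4.1), and find $b\big((h-h_\tau)v\big)=0$. Now $Db=jb$ gives $2\mathbf mb=\varepsilon b$. This proves Step 1. In the abelian case $\mathbf m=0$, and the proposition follows.

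*Step 2. The non-abelian case.*

Here $r=1$ and $\Delta\in\mathbb CE$. By Step 1 and (4.1), the restriction of $\Phi^{(1)}$ to $\tau^+$ again has defect $\varepsilon$. So we can make $h_\tau$ as large as we wish, without changing the $M_\eta$-module $\tau^{\rm top}$.

Consider $\Psi=\Phi^{(1)}\circ(T-h_\tau)$ on all of $\mathfrak p\otimes\tau$. It vanishes on $\tau^+$, and the other components have $h_{\tau'}\le h_\tau+1$. So $\operatorname{ord}\Psi\le j+1$. If $\Psi$ has order $j+1$ on a component, then it has the minimal defect there, and Step 1 applies. Hence
$$\text{all values of }\operatorname{lc}_{j+1}\Psi\text{ have degree }\varepsilon/2.\tag{4.2}$$

We compute these values directly on $\mathfrak p_{-1}\otimes\tau^{\rm top}$. Let $T'$ be the part of $T$ that comes from $\mathfrak m_\eta$. For $w$ in this space, Lemma 2.1 iii) gives
$$(T-h_\tau)w=\big(T'-\tfrac32h_\tau\big)w+w',\qquad w'\in(\mathfrak p_0+\mathfrak p_1)\otimes\mathfrak k_{<0}\tau^{\rm top}.$$

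By (3.1), the term $w'$ does not contribute to $\operatorname{lc}_{j+1}\Psi$. Indeed, for $\mathfrak p_0$ we have $\eta(Y)=0$, and for $\mathfrak p_1$ we use that $b$ vanishes on $\mathfrak k_{<0}\tau^{\rm top}$. Thus $\operatorname{lc}_{j+1}\Psi=\gamma\circ(T'-\frac32h_\tau)$ on $\mathfrak p_{-1}\otimes\tau^{\rm top}$, where
$$\gamma\big((Y-\theta Y)\otimes v\big)=2\eta(Y)b(v)\qquad(Y\in\mathfrak v^-).$$

The values of $\gamma$ have degree $\varepsilon/2-1$, and $T'-\frac32h_\tau$ is invertible for large $h_\tau$. So (4.2) forces $\gamma=0$. All first derivatives of the values of $b$ therefore vanish, and $\varepsilon=0$. ∎

If $\Phi\in\operatorname{Hom}_K(\tau,\mathcal W^{\Omega-c})$ with $\tau$ irreducible, then $b=\operatorname{lc}_{h_\tau}\Phi$ satisfies $Db=h_\tau b$. So it is an $M_\eta$-map from $\tau^{\rm top}$ to $1\otimes\sigma$, extended by zero. For $\tau=\tau_k$ it is an endomorphism of $\sigma$, and we denote its trace by $\phi_k(\Phi)$.

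Let $\mathcal K_k$ be the largest submodule of $\mathcal W^{\Omega-c}$ such that $\phi_k$ vanishes on $\operatorname{Hom}_K(\tau_k,\mathcal K_k)$.

**Proposition 4.2.** *We have $\mathcal K_{k+1}\subset\mathcal K_k$ and $\bigcap_k\mathcal K_k=0$. So a given $K$-type does not occur in $\mathcal K_k$ for large $k$.*

*Proof.* Restrict $\Phi^{(r)}$ to $\tau_{k+1}\subset S^r(\mathfrak p)\otimes\tau_k$. By (4.1), the value of $\phi_{k+1}$ on this restriction is $\phi_k(\Phi)$. This gives the inclusion.

Let $V\ne0$ be a submodule, and take $\Phi\in\operatorname{Hom}_K(\tau,V)$ with defect zero. Let $b:\tau^{\rm top}\to\sigma=\tau_0^{\rm top}$ be its leading coefficient, and $b^*$ the adjoint of $b$. By Lemma 2.2,
$$g\cdot(-2F)\mapsto g\,b^*g^{-1}\qquad(g\in L_{\mathbb C})$$
is a well-defined regular equivariant map from $\{\Delta\ne0\}$ to $\operatorname{Hom}(\tau_0^{\rm top},\tau^{\rm top})$. It is homogeneous, by equivariance under $h$. For large $k$, its product with $\Delta^k$ is a polynomial map, say of degree $i$.

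This product is an $L$-map $\tau_k^{\rm top}\to S^i(\mathfrak p_2)\otimes\tau^{\rm top}$. Its image is killed by $\mathfrak k_{>0}$, so it extends to a $K$-map $\iota:\tau_k\to S^i(\mathfrak p)\otimes\tau$, and $h_{\tau_k}=h_\tau+2i$. On $S^i(\mathfrak p_2)$, the form $\xi^{\otimes i}$ is evaluation at $-2F$. So (4.1) gives
$$\phi_k(\Phi^{(i)}\circ\iota)=\operatorname{tr}(bb^*)\ne0.$$
Hence $V\not\subset\mathcal K_k$. The last assertion follows because the $K$-multiplicities are finite. ∎

## 5. Structure results

We compare dimensions to identify $\mathcal W$, and then use a duality to identify $\mathcal F/\mathcal W$. Throughout, $Q=(\Omega-c)^q$ and $\bar Q=(\Omega-\bar c)^q$.

**Lemma 5.1.** *A $K$-type $\tau'$ has multiplicity $q\dim\operatorname{Hom}_M(\tau',\tau)$ in $P_Q(\tau)$ and in $I(\tau)^Q$. The module $P_Q(\tau)$ is the Hermitian dual of $I(\tau)^{\bar Q}$.*

*Proof.* The graded module of $P(\tau)$ is $S(\mathfrak p)\otimes\tau$. The symbol of $Q$ is the $q$-th power of the invariant quadratic form. The harmonic polynomials restrict bijectively to the $K$-finite functions on the unit sphere $K/M$. So $P_Q(\tau)$ is, as a $K$-module, the sum of $q$ copies of $\operatorname{Ind}_M^K\tau$.

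By the universal properties, $I(\tau)$ is the $K$-finite Hermitian dual of $P(\tau)$. The remaining assertions follow. ∎

**Proposition 5.2.** *There are homomorphisms $\Theta_k:\mathcal W^Q\to I(\tau_k)^Q$ such that, for each $K$-type $\tau$, the map $\Theta_k$ is bijective on the $\tau$-isotypic subspaces for all large $k$. Moreover, for each $\delta\in\widehat M$,*
$$\dim\operatorname{Hom}_M(\tau_k,\delta)=\mu(\delta)\quad\text{for all large }k.\tag{5.1}$$

*Proof.* Extend $\phi_k$ in any way to a linear form on $\operatorname{Hom}_K(\tau_k,\mathcal W^Q)$. It defines a $K$-map $\mathcal W^Q\to\tau_k$, and hence a homomorphism $\Theta_k$. Its kernel meets $\mathcal W^{\Omega-c}$ in $\mathcal K_k$.

Since $\Omega-c$ is nilpotent on $\mathcal W^Q$, every $K$-type of $\ker\Theta_k$ occurs in $\mathcal K_k$. By Proposition 4.2, $\Theta_k$ is injective on the $\tau$-isotypic subspace for large $k$.

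By Lemmas 3.2 and 5.1, the multiplicities of $\tau$ in the source and in the target are
$$q\sum_\delta[\tau:\delta]\,\mu(\delta)\qquad\text{and}\qquad q\sum_\delta[\tau:\delta]\,[\tau_k:\delta].$$
By Lemma 3.1, the second sum is termwise at most the first. So injectivity implies bijectivity, and it implies (5.1) for all $\delta$ in $\tau$. ∎

**Proposition 5.3.** *The module $\mathcal F^Q/\mathcal W^Q$ is the Hermitian dual of $\mathcal W^{\bar Q}$.*

*Proof.* We use an invariant form of Lagrange's identity. For $f,f'\in\mathcal F$, one of which has compact support in $t$, put
$$(f,f')=\int_0^\infty\!\!\int_K\big(f(a_tg),f'(a_tg)\big)_{\mathcal H}\;dg\;t^{-2\rho}\frac{dt}t .$$
This is the invariant integral over $N\backslash G$. So the real Lie algebra acts by skew-symmetric operators.

For $f\in\mathcal F^Q$, choose $\tilde f\in\mathcal F$ equal to $f$ for large $t$ and to $0$ for small $t$. For $f'\in\mathcal F^{\bar Q}$ put
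$$[f,f']=(Q\tilde f,f').$$
Two choices of $\tilde f$ differ by a function with compact support in $t$, so the value is well defined. The pairing is $(\mathfrak g,K)$-invariant, since $X\tilde f$ is a possible choice for $Xf$.

Suppose that $[f,f']=0$ for all $f$. Let $\chi\in\mathcal F$ have compact support in $t$. By (3.2) we can solve $Q\tilde f=\chi$ with $\tilde f=0$ for small $t$. For large $t$, this solution agrees with an element of $\mathcal F^Q$. Hence $(\chi,f')=0$ for all $\chi$, and $f'=0$. By Lemma 3.2 i), the pairing is perfect in each $K$-type.

If $f$ and $f'$ both lie in $\mathcal W$, their decay permits integration by parts, and $[f,f']=(\tilde f,\bar Qf')=0$. The subspaces $\mathcal W^Q$ and $\mathcal W^{\bar Q}$ have half the dimension in each $K$-type. So each is the annihilator of the other. ∎

*Proof of Theorem A.* Take $c=\psi(\Omega)$. We apply Proposition 5.2 to $\bar Q$ and pass to Hermitian duals. By Lemma 5.1 and Proposition 5.3, we get homomorphisms
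$$\Theta_k^*:P_Q(\tau_k)\to\mathcal F^Q/\mathcal W^Q,$$
which are bijective in any given $K$-type for large $k$.

All these modules are admissible. So they are direct sums of primary components under $ZU(\mathfrak g)$. We denote the component that belongs to $\psi$ by a subscript $\psi$.

By a theorem of Harish-Chandra [Wa], there are only finitely many irreducible modules with infinitesimal character $\psi$. Choose a $K$-type in each of them, and take $k$ so large that $\Theta_k$ and $\Theta_k^*$ are bijective in these $K$-types. Then their kernels and cokernels have no irreducible subquotient with character $\psi$. Hence
$$\mathcal W^Q_\psi\cong I(\tau_k)^Q_\psi,\qquad \mathcal F^Q_\psi/\mathcal W^Q_\psi\cong P_Q(\tau_k)_\psi .$$

The functor $\operatorname{Hom}_{\mathfrak g,K}(\cdot,I(\tau_k))=\operatorname{Hom}_K(\cdot,\tau_k)$ is exact. So $I(\tau_k)^Q$ and its direct summand $I(\tau_k)^Q_\psi$ are injective among the modules killed by $Q$. Therefore $\mathcal W^Q_\psi$ has a complement in $\mathcal F^Q_\psi$, isomorphic to $P_Q(\tau_k)_\psi$. Taking the vectors killed by $\mathcal J$ gives i) and ii).

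In the same way, $I(\tau_k)^{\mathcal J}$ is injective among the modules killed by $\mathcal J$. It has finite length, and its socle contains $\pi$ with multiplicity $\dim\operatorname{Hom}_K(\pi,\tau_k)$. This gives iii). ∎

## 6. Submodule structure for SU(n,1)

We make Theorem A explicit with the help of shift operators.

Let $E_{ij}$ be the matrix units. Up to conjugation by $K$, the element $h$ is $E_{11}-E_{n+1,n+1}$ for positive $\eta$, it is $E_{n+1,n+1}-E_{nn}$ for negative $\eta$, and it is $2(E_{11}-E_{nn})$ for a character. This gives the three forms of $s$ in §1.1.

We have $\mathfrak m=\mathfrak{gl}_{n-1}$. The $M$-type with highest weight $\delta$ gets the parameter $d$, where $d_i=\delta_i+\frac n2-i$. The $K$-type with parameter $l\in\mathbb L^n$ contains, once each, the $M$-types with $d_i\in\mathbb L+\frac12$ and $l_i>d_i>l_{i+1}$.

*Shift operators.* Let $C(u)\in ZU(\mathfrak g)[u]$ be the Capelli polynomial, normalized by $\psi(C(u))=\prod_j(u-\Lambda_j)$ for all $\psi$. For a $(\mathfrak g,K)$-module $V$, let $V_l$ be the space of highest weight vectors with parameter $l$. It is zero unless $l$ is strictly decreasing.

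We use the raising and lowering operators for the pair $(\mathfrak{gl}_{n+1},\mathfrak{gl}_n)$; see [Mo, §§2.1–2.3]. They are elements $z_i^\pm\in U(\mathfrak g)$, for $1\le i\le n$, which map $V_l$ to $V_{l\pm e_i}$. With a suitable choice of signs they have the following properties on $\bigoplus_lV_l$.

a) Operators with different indices $i$ commute.

b) On $V_l$ we have $z_i^\mp z_i^\pm=C(l_i\pm\frac12)$.

c) For $v\in V_l$, the vectors $z_i^\pm v$ span the highest weight vectors in $\mathfrak p\,U(\mathfrak k)v$.

By c), the submodules of $V$ correspond to the families of subspaces of the $V_l$ that are stable under all $z_i^\pm$. By a) and b), any word in these operators that leads from $l$ to $l'$ is a central element times the *monotone word*, in which each coordinate moves in one direction only.

Let $Q=\Omega-\psi(\Omega)$ and $R=ZU(\mathfrak g)/(Q)$. Modulo $Q$, the coefficients of $u^n$ and $u^{n-1}$ in $C(u)$ are constants, and $R$ is the polynomial ring in the other $n-1$ lower coefficients. By interpolation,
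$$\dim R/(C(x_1),\dots,C(x_{n-1}))=1\quad\text{for distinct }x_1,\dots,x_{n-1}\in\mathbb C.\tag{6.1}$$

In the next lemma $s$ is the finite parameter of a $K$-type $\tau$. For $i<n$ we put
$$\Gamma_i(l)=(\mathbb L+\tfrac12)\cap(l_{i+1},l_i)\cap(s_{i+1},s_i),\qquad g_i=\prod_{x\in\Gamma_i(l)}C(x).$$

**Lemma 6.1.** *As an $R$-module, $P_Q(\tau)_l$ is isomorphic to $R_l=R/(g_1,\dots,g_{n-1})$, and has dimension $\prod_i|\Gamma_i(l)|$. It is generated by the image $w_l$ of the highest weight vector of $\tau$ under the monotone word.*

*Proof.* The remarks above show that $w_l$ generates. Fix $i$, and put $a=\min(l_i,s_i)$ and $a'=\max(l_{i+1},s_{i+1})$. We can order the monotone word so that it passes through a vector $w$ whose parameter has the entries $a$ and $a'$ in the places $i$ and $i+1$.

If $a\le a'$, then $w=0$. Otherwise $(z_i^-)^{a-a'}w=0$, and
$$g_iw=(z_i^+)^{a-a'}(z_i^-)^{a-a'}w=0$$
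by b). So $g_iw_l=0$, and $P_Q(\tau)_l$ is a quotient of $R_l$.

For any quotient ring $R'$ of $R$ we have $\dim R'/(fg)\le\dim R'/(f)+\dim R'/(g)$. With (6.1), this gives $\dim R_l\le\prod|\Gamma_i(l)|$. By Lemma 5.1 and the branching rule, this product is the dimension of $P_Q(\tau)_l$. ∎

*Proof of Theorem B.* We take $\tau=\tau_k$, with $k$ so large that Theorem A applies and the moving entries of its parameter lie beyond all walls. In this proof $s$ denotes that finite parameter. The replacement changes neither $\Sigma$ nor the direction of the steps across walls.

*The $K$-types.* The ring $R_l$ has a local factor at $\psi$ precisely if each $\Gamma_i(l)$ contains a wall, that is, if $l\in\Sigma$. This factor is an Artinian complete intersection. So it is Gorenstein, and its socle has dimension one. This socle is $P_Q(\tau)^\psi_l\cong\mathcal V^\psi_l$.

Now let $\tau'$ have parameter $l$. We have
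$$\operatorname{Hom}_K(\tau',I(\tau)^\psi)=\operatorname{Hom}_K\big(P_Q(\tau')/(\ker\psi)P_Q(\tau'),\,\tau\big).$$
The sets $\Gamma_i$ are symmetric in $l$ and $s$. So Lemma 6.1 identifies this space with the dual of $R_l/(\ker\psi)R_l$. This gives i).

*The steps.* By b), a step that crosses no wall gives an isomorphism on $\psi$-eigenvectors. For a step across a wall, the product with the reverse step is zero.

Every non-zero submodule of $I(\tau)$ contains the $K$-type $\tau$. So the monotone word from $l\in\Sigma$ to $s$ is non-zero on $\mathcal W^\psi_l$. By a), this word can start with any step towards $s$. Hence all steps towards $s$ are injective in $\mathcal W^\psi$.

For $\mathcal V^\psi$, let $l,l'\in\Sigma$ differ by a step in the place $i$ across a wall $x$, with $l'$ farther from $s$ than $l$. By Lemma 6.1, the outward operator is the canonical surjection $R_l\to R_{l'}$. The inward operator $R_{l'}\to R_l$ is multiplication by $C(x)$. There are two cases.

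- Let $i=1$ and $x>s_1$, or let $i=n$ and $x<s_n$. Then the sets $\Gamma_j$ are the same for $l$ and $l'$, and the outward operator is bijective.
- In all other cases, passing to $l'$ removes $x$ from one set $\Gamma_j(l)$ and leaves the other sets unchanged. The cokernel of the inward operator is $R_l/(C(x))$. By (6.1), its dimension is at most $\prod_{j'\ne j}|\Gamma_{j'}(l)|=\dim R_l-\dim R_{l'}$. So the inward operator is injective.

In both cases the step towards $s'$ is injective, and it remains so on $\psi$-eigenvectors. With c), this proves ii).

*The submodules of $\mathcal F^\psi$.* There are basis vectors of the spaces $\mathcal W^\psi_l$ for which the steps within $\Sigma$ have the following coefficients.

- Across a point $x$ that is not a wall, $z_i^+$ has coefficient $1$ and $z_i^-$ has coefficient $\psi(C(x))$.
- Across a wall, the step towards $s$ has coefficient $1$, and the reverse step has coefficient $0$.

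To obtain them, fix a vector in $\mathcal W^\psi_s$. Normalize the vector at $l$ so that the monotone word from $l$ to $s$ acts by the product of the prescribed coefficients. Properties a) and b) then give the coefficients of the single steps.

We do the same for $\mathcal V^\psi$, with a base point in the cell of its irreducible submodule and with $s'$ in place of $s$. Then $\mathcal F^\psi_l=\mathbb C^2$. A step within a cell acts as a non-zero scalar, and a step to another cell acts as $\operatorname{diag}(\epsilon,\epsilon')$. Now c) gives iii). ∎

## 7. Modules with regular behavior at 0

We keep $G=\mathrm{SU}(n,1)$ and assume that $\Sigma\ne\emptyset$. We let $\eta$ be positive or a character; the negative case is symmetric. Now $s$ is again the limit parameter of §1.1, and $\rho=n\alpha(H)$.

The principal series module $H_K^{\delta,\nu}$ consists of the $K$-finite functions with $f(xma_tg)=t^{\rho+\nu}\delta(m)f(g)$ for $x\in N$ and $m\in M$. If $\delta$ has parameter $d$, its infinitesimal character is
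$$(d_1,\dots,d_{n-1},\Lambda',\Lambda''),\qquad \nu=\alpha(H)(\Lambda'-\Lambda'').$$
By (5.1), $\mu(\delta)=1$ if $d_i\in(\mathbb L+\frac12)\cap(s_{i+1},s_i)$ for all $i$, and $\mu(\delta)=0$ otherwise.

We call $(\delta,\nu)$ *relevant* if $\mu(\delta)=1$, if $\nu\in\nu_0+\mathbb Z_{\ge0}$, and if $H^{\delta,\nu}_K$ has character $\psi$. There is only one relevant pair if $\psi$ is not integral, and also in the exceptional situation.

**Lemma 7.1.** *The space $\mathcal M^\psi$ is a submodule, and it contains every $K$-type in $\Sigma$. If there is only one relevant pair $(\delta,\nu)$, then $\mathcal M^\psi\cong H_K^{\delta,\nu}$.*

*Proof.* The first assertion follows from (3.1). Put $c=\psi(\Omega)$. Let $\mathcal S_\nu\subset\mathcal F^{\Omega-c}$ be the submodule of the functions whose restriction to $AK$ has the form
$$t^{\rho+\nu}\Big(b+\sum_{i\ge1}t^ib_i(\log t)\Big),$$
with polynomials $b_i$ of bounded degree.

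In (3.1), the terms involving $\eta$ carry a positive power of $t$. So taking the term $t^{\rho+\nu}b$ is a homomorphism from $\mathcal S_\nu$ to $\bigoplus_\delta\mu(\delta)H_K^{\delta,\nu}$. The sum is over the $\delta$ for which $\Omega$ acts by $c$. The Casimir equation has a regular singularity at $0$, and no other singularity in $\mathbb C$. By the method of Frobenius, this homomorphism is surjective.

Let $l\in\Sigma$. Choosing walls $d_i\in(l_{i+1},l_i)\cap(s_{i+1},s_i)$, we obtain a relevant pair such that $l$ occurs in $H_K^{\delta,\nu}$. So $(\mathcal S_\nu)_l$ has a non-zero $\psi$-primary component. Differentiation with respect to $\log t$ is a nilpotent operator on this component, and it commutes with $ZU(\mathfrak g)$. Its kernel contains a non-zero $\psi$-eigenvector, which lies in $\mathcal M^\psi$.

The lowest term of a non-zero element of $\mathcal M^\psi$ lies in a sum of modules $H_K^{\delta,\nu}$ for relevant pairs. If there is only one such pair, we obtain an injection $\mathcal M^\psi\to H_K^{\delta,\nu}$. It is surjective, because the $K$-types of the target lie in $\Sigma$ and have multiplicity one. ∎

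**Lemma 7.2.** *Let $\Phi\in\operatorname{Hom}_K(\tau,\mathcal M^\psi\cap\mathcal W^\psi)$ be non-zero. Then $e^{t^2}t^{-\rho-\nu_0}\Phi(t)$ is a polynomial of degree $\kappa+\operatorname{ord}\Phi-\rho-\nu_0$. In the abelian case this polynomial is even.*

*Proof.* Write $\Phi(t)=t^{\rho+\nu_0}g(t)$. By (3.1), the map $g(t)\mapsto(-1)^{\mathbf m}g(-t)$ is an involution of the module $\mathcal M^\psi$. The lowest term of an eigenvector shows that the eigenvalue is $(-1)^{\nu-\nu_0+m}$. Here $(\delta,\nu)$ is a relevant pair, and $m$ is a degree in which $\delta$ occurs in $\mathcal H$.

This sign does not depend on the pair. In the abelian case, $m=0$ and $\nu-\nu_0$ is even, so the sign is $1$. In the non-abelian case we need to consider only integral $\psi$. Then $m-\sum d_i$ is constant, and $\nu+\sum d_i=-2\Lambda''$ is constant modulo $2$. So the involution is a scalar, and $\|g(-t)\|=\|g(t)\|$.

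In the variables $\Psi\pm\Psi'$, equation (3.3) is a system with matrix $\operatorname{diag}(1,-1)+O(|y|^{-1})$, also for complex $y$. Gronwall's inequality along rays gives, for some $\omega$,
$$g(t)=O\big(|t|^\omega e^{|\operatorname{Re}t^2|}\big)\qquad(|t|\ge1,\ \operatorname{Re}t\ge0).$$

So the entire function $e^{t^2}g(t)$ has order at most $2$, and it is polynomially bounded for $\frac\pi4\le|\arg t|\le\frac\pi2$. By Lemma 3.2 ii), it is also polynomially bounded on the positive axis. The Phragmén–Lindelöf theorem, in two sectors of opening $\frac\pi4$, extends the bound to the right half-plane. The symmetry extends it to $\mathbb C$. Liouville's theorem and Lemma 3.2 ii) finish the proof. ∎

*Proof of Theorem C.* Put $V=\mathcal M^\psi\cap\mathcal W^\psi$. If $V=0$, then Lemma 7.1 and Theorem B i) give $\mathcal F^\psi=\mathcal W^\psi\oplus\mathcal M^\psi$.

If $\psi$ is not integral, there is only one cell, so $\mathcal W^\psi$ is irreducible. The module $\mathcal M^\psi\cong H_K^{\delta,\nu_0}$ has the same $K$-types, including $\tau_k$ for large $k$. So it has a non-zero map to $I(\tau_k)^\psi\cong\mathcal W^\psi$, which must be an isomorphism. It remains to determine $V$.

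*The abelian case.* Here $\kappa=\rho-1$, and all eigenvalues of $h$ are even. Suppose that $V\ne0$. Lemma 7.2 shows that $\nu_0$ is an odd integer. So $\psi$ is not integral and $\nu_0>0$.

Then $V\cong H_K^{\delta,\nu_0}$ is irreducible, and consists of square integrable functions on $N\backslash G$. It lies in a representation unitarily induced from the amenable group $NM_\eta$, so it is tempered. But an irreducible principal series module with $\nu_0>0$ is a Langlands quotient, and is not tempered. Hence $V=0$.

*The positive case.* Here $\rho=n$ and $\kappa=0$. We have
$$h_\tau=\lambda_1+\sum\lambda_j,\qquad \text{and the least eigenvalue of }h\text{ on }\tau\text{ is }\lambda_n+\sum\lambda_j.$$
By Lemma 7.2, all $K$-types of $V$ satisfy $h_\tau\ge\operatorname{ord}\Phi\ge n$. Each operator $z_i^-$ lowers $h_\tau$ by at least $1$. So from any $K$-type of $V$, these operators lead to a $K$-type $l$ of $V$ that is killed by all of them.

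By b), the numbers $x_i=l_i-\frac12$ are $n$ distinct walls. Hence $\psi$ is integral. Let $\Lambda_*$ be the remaining entry of its parameter.

Consider any $K$-type $\tau$ of $\mathcal W^\psi$ that is killed by all $z_i^-$, with parameter $l=(x_i+\frac12)_i$. Let $\Phi$ be the corresponding map, and put $b=\Phi(1)$. The image of $\Phi$ is killed by $\mathfrak p_{-2}+\mathfrak p_{-1}$, the span of the $E_{n+1,i}$.

The equation $F\Phi(v)=0$ reads $\vartheta\Phi+2t^2\Phi=\Phi\circ h$. Hence
$$\Phi(t)=e^{1-t^2}\;b\circ t^{\,h}.\tag{7.1}$$
For $Y\in\mathfrak v^-$, formula (3.1) gives $2\eta(Y)b=b\circ(Y+\theta Y)$. So $\ker b$ is stable under $\mathfrak k_1=\mathfrak k_{>0}$. The lowest eigenspace of $h$ generates $\tau$ under $\mathfrak k_{>0}$, so $b$ does not vanish on it.

The least exponent of $t$ in (7.1) is therefore
$$\lambda_n+\sum\lambda_j=l_n+\tfrac{n-1}2+\sum l_j=n+x_n-\Lambda_* .$$
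So $\Phi$ takes values in $\mathcal M^\psi$ if and only if $x_n\ge\Lambda_*$, that is, if and only if
$$l=l^0:=(\Lambda_1+\tfrac12,\dots,\Lambda_n+\tfrac12).$$

Suppose that $V\ne0$. Then $V$ contains $l^0$, and $z_n^-$ kills it. By Theorem B, this step is not towards $s$. So $s_n>\Lambda_n$, and the situation is exceptional. Moreover, every $K$-type of $V$ can be lowered to $l^0$, and hence has $l_n>\Lambda_n$.

In the exceptional situation, $\Sigma$ is given by $l_i>\Lambda_i>l_{i+1}$ for $i<n$. Its elements with $l_n>\Lambda_n$ form the cell of the irreducible submodule of $\mathcal W^\psi$. So $V$ is contained in this submodule.

Conversely, in this situation $l^0$ lies in that cell. By Theorem B it is killed by all $z_i^-$ in $\mathcal W^\psi$, so (7.1) shows that it occurs in $V$. Hence $V$ is the irreducible submodule of $\mathcal W^\psi$. Together with Lemma 7.1, this proves ii) and completes the proof of i). ∎
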